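\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathbb V}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\W}{\mathcal W}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\mm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\vv}{\tilde v}
\newcommand{\dd}{\tilde d}
\newcommand{\tq}{\tilde q}
\newcommand{\di}{\nabla\cdot}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\skw}{\mathrm{skw}}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}
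\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\curl}{curl}

\title{The exact range of weak-strong uniqueness for the Ericksen--Leslie system equipped with the Oseen--Frank energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Ericksen--Leslie system with the Oseen--Frank energy in a bounded three-dimensional domain. Lasarzik showed that the expectation of a suitable measure-valued solution satisfies a relative energy inequality with respect to Lipschitz test functions, which gives weak-strong uniqueness. We prove a scale-invariant form of this inequality and determine how far the comparison extends in the classes $(v,\nabla d)\in L^s(0,T;L^p)$. For weak solutions whose energy does not concentrate, uniqueness among measure-valued solutions holds if and only if $2/s+2/p<1$. For arbitrary weak solutions, it holds if and only if $2/s+3/p\le1$ and $(s,p)\ne(2,\infty)$. In all other cases we construct, in every smooth domain and without external force, a continuum of measure-valued, and hence dissipative, solutions with the same data.
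\end{abstract}

\tableofcontents

\section{Introduction}
Global solutions of a nonlinear evolution equation are often available only after the notion of solution has been relaxed. Weak-strong uniqueness measures what is lost in this step: the larger the class of solutions with which all relaxed solutions must agree, the more information has been kept. In this article we compute this class, within the Lebesgue scale, for a model of nematic liquid crystals.

The usual tool is the relative energy of Dafermos~\cite{Da}. Lions~\cite{Li} turned it into the definition of dissipative solutions of the Euler equations, and Brenier, De Lellis and Sz\'ekelyhidi~\cite{BDS} applied it to measure-valued solutions. Viscous fluids with a defect stress are treated in~\cite{AF}. A defect stress is only a measure, so these arguments ask for a Lipschitz comparison velocity. For Leray's solutions of the Navier--Stokes equations much less is needed. The condition $v\in L^s(L^p)$ with $2/s+3/p\le1$ suffices, and both endpoints are included~\cite{Pr,Se,KS}. Larger critical classes are considered in~\cite{Ba,LeR2}.

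The Ericksen--Leslie model couples the velocity $v$ of a nematic to a unit vector field $d$, the director. For the general Oseen--Frank energy, Lasarzik constructed measure-valued solutions~\cite{L2} and proved their weak-strong uniqueness~\cite{L3}. The main result of~\cite{L1}, Theorem~3.8 there, states that their expectation is a dissipative solution. The test functions in that theorem satisfy, among other conditions, $\nabla\vv\in L^1(L^\infty)$ and $\nabla\dd\in L^\infty(L^\infty)$. The later energy-variational formulations~\cite{LR,L4} also use Lipschitz test velocities. For the one-constant model, weak solutions with values in a hemisphere are constructed in~\cite{LW}, and data in $L^3\times W^{1,3}$ are treated in~\cite{CHT}. Critical uniqueness classes for weak solutions of a penalized model are given in~\cite{ZL}. For strong solutions with anisotropic elasticity we refer to~\cite{HLX,HLW}.

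We first give the relative energy inequality a scale-invariant form (Theorem~\ref{thm:rel}). We then extend the comparison to solutions for which the weight in this inequality is not integrable, and show that the extension is optimal (Theorem~\ref{thm:main}). Two thresholds appear. If the energy does not concentrate on small balls, the decisive line is $2/s+2/p=1$, which lies well below the Prodi--Serrin line $2/s+3/p=1$. Without this assumption the Prodi--Serrin line is decisive. The two lines meet at $L^2(L^\infty)$, and there uniqueness fails, in contrast to the classical theory.

Non-uniqueness comes from a feedback. A defect stress extracts energy from the strain, and the extracted energy pays for a larger defect stress. Infinitely many repetitions of this step create a defect out of nothing.

Several ideas are borrowed. An algebraic decay rate at $t=0$, obtained from a splitting in the manner of Calder\'on~\cite{Ca}, is combined with a Gronwall weight $\eps/t$ as in Barker~\cite{Ba}. The continuation argument in $L^\infty(L^3)$ follows~\cite{KS}. We also use uniformly local energies~\cite{LeR1}, the parameter trick of Angenent~\cite{An}, and flows that vary slowly in one direction~\cite{CG}.

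The model is described in Section~\ref{sec:model}, and the solution concepts and results in Section~\ref{sec:main}. Section~\ref{sec:rel} treats the relative energy. Section~\ref{sec:loc} provides local estimates up to the boundary, and Section~\ref{sec:proof} proves the main result.

\subsection{Notation}
The domain $\Omega\subset\R^3$ is bounded and smooth. We write $L^2_\sigma$ and $\V$ for the closures of the compactly supported solenoidal fields in $L^2$ and $H^1$. The Helmholtz projection is $\mathbb P$ and the Stokes operator is $\mathbb A$. The norm of $L^p$ is $\|\cdot\|_p$, we put $\|\cdot\|=\|\cdot\|_2$, and $(\cdot,\cdot)$ is the $L^2$ pairing. We use $(\nabla v)_{ij}=\partial_jv_i$, so that $\nabla d\,v=(v\cdot\nabla)d$. Throughout,
\[
U:=(v,\nabla d),\qquad U_0:=(v_0,\nabla d_0).
\]
Constants $c,C>0$ may change from line to line.

\section{Model}\label{sec:model}
\subsection{Governing equations}
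The system of~\cite{L1} reads
\begin{equation}\label{EL}
\begin{gathered}
\partial_tv+(v\cdot\nabla)v+\nabla P+\di T^E-\di T^L=g,\qquad \di v=0,\\
d\times\big(\partial_td+\nabla d\,v-(\nabla v)_\skw d+\lambda(\nabla v)_\sym d+q\big)=0,\qquad |d|=1,
\end{gathered}
\end{equation}
with $v=0$ and $d=d_1$ on $\partial\Omega$. Here $T^E=\nabla d^TF_S(d,\nabla d)$, and $q$ is the variational derivative of the energy with density $F$. Only the part of $q$ orthogonal to $d$ enters, and from now on $q$ denotes this part. With $\mathsf D=(\nabla v)_\sym$ and $\mathring d=\partial_td+\nabla d\,v-(\nabla v)_\skw d$, the Leslie stress under Parodi's relation is
\[
T^L=\mu_1(d\cdot\mathsf Dd)\,d\otimes d+\mu_4\mathsf D+(\mu_5+\mu_6)(d\otimes\mathsf Dd)_\sym+\lambda(d\otimes\mathring d)_\sym+\big(d\otimes(\lambda\mathsf Dd+\mathring d)\big)_\skw,
\]
where $\mu_1,\mu_4>0$ and $\mu_5+\mu_6>\lambda^2$. For $|\xi|=1$ define
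\begin{align*}
B(\xi)G&=G_\skw\xi-\lambda(I-\xi\otimes\xi)G_\sym\xi,\\
A(\xi)G:G'&=\tfrac{\mu_4}2G:G'+(\mu_1+\lambda^2)(\xi\cdot G\xi)(\xi\cdot G'\xi)+(\mu_5+\mu_6-\lambda^2)G_\sym\xi\cdot G'_\sym\xi.
\end{align*}
The tensor $A$ is symmetric and positive definite. Inserting the director equation gives $T^L=A\nabla v+B^Tq+\frac{\mu_4}2\nabla v^T$, and the last term is divergence free.

We take $d_1\in C^\infty(\partial\Omega;\mathbb S^2)$ and $g$ smooth on $\overline\Omega\times[0,\infty)$. Proposition~\ref{prop:exp} and Theorem~\ref{thm:rel} need only the assumptions of~\cite{L1}, namely $\Omega\in C^{3,1}$, $d_1\in H^{7/2}$ and $g\in L^2(\V^*)$.

\subsection{The Oseen--Frank energy}
As in~\cite{L1}, arbitrary positive Frank constants are represented by
\[
2F(\xi,S)=(k_1+k_3|\xi|^2)(\tr S)^2+k_2|\curl S|^2+k_4(\xi\cdot\curl S)^2+k_5|\xi\times\curl S|^2
\]
with $k_i>0$, where $\curl S=\curl d$ for $S=\nabla d$. Let $\mathsf N(S)=\tr S^2-(\tr S)^2$. Since $|S|^2=(\tr S)^2+|\curl S|^2+\mathsf N(S)$, the density $F^*=F+\frac12\min(k_1,k_2)\mathsf N$ is positive definite in $S$. The null Lagrangian $\mathsf N$ changes the energy by a constant and does not affect the weak form of~\eqref{EL}.

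It is convenient to remove the constraint. For $\frac12\le|\xi|\le2$ and $n=\xi/|\xi|$ set $A(\xi)=A(n)$, $B(\xi)=B(n)$ and
\[
\Phi(\xi,S)=\tfrac12S:K(\xi)S:=F^*\big(n,|\xi|^{-1}(I-n\otimes n)S\big)+\tfrac12|S^Tn|^2.
\]
Extend $A,B,K$ smoothly to $\R^3$, constant near infinity, with $A$ and $K$ symmetric and positive definite. Let $\F(d)=\int_\Omega\Phi(d,\nabla d)$ and $T(d)=\nabla d^TK(d)\nabla d$. If $|d|=1$, the chain rule shows that $\F'(d)\zeta$ is the first variation of the Oseen--Frank energy in the direction $(I-d\otimes d)\zeta$, and that $T(d)$ is the Ericksen stress of $F^*$. So for unit fields \eqref{EL} is the system
\begin{equation}\label{sys}
\begin{gathered}
\partial_tv+\nabla P=\di\sigma+g,\qquad \sigma:=A(d)\nabla v+B(d)^Tq-v\otimes v-T(d),\qquad \di v=0,\\
\partial_td+\nabla d\,v=B(d)\nabla v-q,\qquad q=\F'(d).
\end{gathered}
\end{equation}
Its energy is $E=\frac12\|v\|^2+\F(d)$. It is invariant under $(v,d)\mapsto(rv,d)(rx,r^2t)$. Smooth solutions with $\frac12\le|d|\le2$ satisfy
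\begin{equation}\label{length}
\partial_t|d|+v\cdot\nabla|d|=\Delta|d|.
\end{equation}
For $d\in H^2$ and $\varphi\in H^1_0$, an integration by parts gives
\begin{equation}\label{inner}
(T(d),\nabla\varphi)=(\F'(d),\nabla d\,\varphi)+(\Phi(d,\nabla d),\di\varphi).
\end{equation}

\section{Generalized solvability concepts and main result}\label{sec:main}
\subsection{Measure-valued solutions}
We recall~\cite[Definitions~3.5 and~3.7]{L1} in our notation. Consider continuous integrands $f(x,\xi,S)$ for which $f/((1+|\xi|^2)(1+|S|^2))$ has a continuous extension $\tilde f$ to the ball compactifications in $\xi$ and $S$. A generalized Young measure $\nu_t=(\nu^o,m_t,\nu^\infty)$ acts on them by
\[
\av{\nu_t,f}=\int_\Omega\int f(x,d,S)\,\nu^o(\mathrm dS)\,\mathrm dx+\int_{\overline\Omega}\int_{\{|S|=\infty\}}\tilde f\,\mathrm d\nu^\infty\,\mathrm dm_t .
\]
It is a gradient Young measure if $\av{\nu_t,f}=\lim\int f(x,d_n,\nabla d_n)$ for a sequence $d_n\in H^2$ with trace $d_1$; compare the proof of~\cite[Lemma~5.1]{L1}. A defect measure consists of a measure $\mu_t\ge0$ on $\overline\Omega$ and probability measures $\nu^\mu$ on the unit tensors $\Gamma\in\R^{3\times3\times3}$. Its stress is $\mathfrak R_{kl}=2\big(\int\sum_{i,j}\Gamma_{ijk}\Gamma_{ijl}\,\mathrm d\nu^\mu\big)\mu_t$.

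\begin{definition}[Suitable measure-valued solution]\label{def:mv}
Such a solution consists of a gradient Young measure with barycenter $\nabla d$, a defect measure, and fields
\[
v\in L^\infty(L^2_\sigma)\cap L^2(\V)\cap H^1((W^{1,3}_{0,\sigma})^*),\quad d\in L^\infty(H^1)\cap H^1(L^{3/2}),\quad q\in L^2(L^2)
\]
with $|d|=1$ and $q\cdot d=0$, which attain the initial and boundary data. The director equation holds almost everywhere. The momentum equation holds weakly, with $T^E$ replaced by $\mathfrak R$ plus the $\nu_t$-average of $S^TF_S$. For almost every $t$ and all $\psi\in C_c^\infty(\Omega)$,
\begin{gather}
(d\times q,\psi)=(F_S(d,\nabla d),\nabla\psi\times d)+\av{\nu_t,F_S:(\psi\times S)+F_\xi\cdot(\psi\times\xi)},\label{torque}\\
\tfrac12\|v\|^2+\av{\nu_t,F}+\tfrac12\mu_t(\overline\Omega)+\int_0^t\big[(A\nabla v,\nabla v)+\|q\|^2-\langle g,v\rangle\big]\le\tfrac12\|v_0\|^2+\int_\Omega F(d_0,\nabla d_0),\label{mven}
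\end{gather}
where cross products act on columns. The pair $(v,d)$ is the \emph{expectation}.
\end{definition}

Our positive results use only the following consequence of this definition. It is close in spirit to the energy-variational formulation of~\cite{LR,L4}.

\begin{definition}\label{def:c0}
Let $c_0\ge0$. A pair $(v,d)\in C_w([0,T];L^2_\sigma\times H^1)$ with $v\in L^2(\V)$ and trace $d_1$ is a \emph{$c_0$-solution} if $q:=B(d)\nabla v-\partial_td-\nabla d\,v\in L^2(L^2)$, if the \emph{energy deficit}
\[
D(t):=E(0)-E(t)-\int_0^t\big[(A\nabla v,\nabla v)+\|q\|^2-\langle g,v\rangle\big]
\]
is nonnegative, and if
\begin{equation}\label{c0}
\Big|\frac{\mathrm d}{\mathrm dt}(v,\varphi)+(\sigma,\nabla\varphi)-\langle g,\varphi\rangle\Big|\le c_0D\|\nabla\varphi\|_\infty,\qquad |(q,\zeta)-\F'(d)\zeta|\le c_0D\|\zeta\|_\infty
\end{equation}
in the sense of distributions in time, for all $\varphi\in\V\cap W^{1,\infty}$ and $\zeta\in H^1_0\cap L^\infty$. A \emph{weak solution} is a $0$-solution with $|d|=1$ that satisfies the strong energy inequality: $D(t)\ge D(t_1)$ for almost every $t_1$ and all $t>t_1$.
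\end{definition}

\begin{proposition}\label{prop:exp}
The expectation of a suitable measure-valued solution is a $c_0$-solution, with $c_0$ depending only on $\Omega$ and the material constants. If $D\equiv0$, then $\nu^o=\delta_{\nabla d}$ and $m_t=\mu_t=0$.
\end{proposition}

\subsection{Relative energy}
A \emph{test pair} on a time interval is a pair with $\dd=d_1$ on $\partial\Omega$ and
\[
\vv\in L^1(W^{1,\infty})\cap L^2(W^{1,3}_{0,\sigma}\cap L^\infty)\cap H^1(\V^*),\qquad
\dd\in L^\infty(W^{1,\infty})\cap L^2(W^{2,3})\cap W^{1,1}(W^{1,3}\cap L^\infty).
\]
This includes the test functions of~\cite{L1}. A tilde marks quantities evaluated at $(\vv,\dd)$; in particular $\tq=\F'(\dd)$. Put
\[
w=v-\vv,\quad e=d-\dd,\quad h=q-\tq,\quad \tilde\zeta=\partial_t\dd+\nabla\dd\,\vv.
\]
The residuals are $\mathcal A_1=\partial_t\vv-\di\tilde\sigma-g$ and $\mathcal A_2=\tilde\zeta-\tilde B\nabla\vv+\tq$. Let $b(t)\ge\|\nabla\dd(t)\|_\infty$ be positive, Lipschitz and nonincreasing, and define
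\[
H=D+\tfrac12\|w\|^2+\F(d)-\F(\dd)-(\tq,e),\qquad \E=H+c_1b^2\|e\|^2,\qquad \W=\|\nabla w\|^2+\|h\|^2.
\]
With $Y^2=D+\|w\|^2+\|\nabla e\|^2$, Taylor's formula gives
\begin{equation}\label{coer}
cY^2-C\big\||\nabla\dd|\,e\big\|^2\le H\le CY^2+C\big\||\nabla\dd|\,e\big\|^2.
\end{equation}
We fix $c_1$ so large that $\E$ is comparable to $Y^2+b^2\|e\|^2$. Finally, let $[f]=\min(\|f\|_3,b^{-1}\|f\|_\infty)$.

\begin{theorem}[Relative energy inequality]\label{thm:rel}
For every $c_0$-solution and every test pair, $\E$ is absolutely continuous and
\begin{gather*}
\E'+c\W\le\K\E-\langle\mathcal A_1,w\rangle-(\mathcal A_2,h+2c_1b^2e),\\
\K=C\big(b^2+\|\nabla\vv\|_\infty+\|\tilde\zeta\|_\infty+[\nabla\vv]^2+[\tq]^2+[\nabla\tilde\zeta]\big).
\end{gather*}
The constants depend only on $c_0$, $\Omega$ and the material constants.
\end{theorem}

For constant $b$, Gronwall's lemma turns this into an inequality of the type that defines dissipative solutions in~\cite{L1}, with an equivalent relative energy. The new feature is that every term of $\K$ scales like $1/t$.

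\subsection{Main result}
A weak solution has the \emph{uniqueness property} if every suitable measure-valued solution with the same data has it as expectation and satisfies $\nu^o=\delta_{\nabla d}$ and $m_t=\mu_t=0$. Let
\[
\mm(t,r)=\sup_{y\in\Omega,\ \rho\le r}\frac1\rho\int_{\Omega\cap B_\rho(y)}|U(x,t)|^2\,\mathrm dx.
\]
We call a weak solution \emph{non-concentrating} if
\[
\lim_{r\to0}\ \sup_{r^2\le t\le T}\ \frac1{r^2}\int_{t-r^2}^t\min\{1,\mm(\tau,r)\}\,\mathrm d\tau=0.
\]

\begin{theorem}\label{thm:main}
Let $1\le s,p\le\infty$.
\begin{enumerate}
\item[(i)] All non-concentrating weak solutions with $U\in L^s(0,T;L^p)$ have the uniqueness property if and only if $\frac2s+\frac2p<1$.
\item[(ii)] All weak solutions with $U\in L^s(0,T;L^p)$ have the uniqueness property if and only if $\frac2s+\frac3p\le1$ and $(s,p)\ne(2,\infty)$.
\end{enumerate}
In the affirmative cases, uniqueness holds even among all $c_0$-solutions with $|d|=1$, for every $c_0$.
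\end{theorem}

The negative halves follow from two examples.

\begin{theorem}\label{thm:ex}
Let $g=0$ and $d_0\equiv e_3$. There are $v_0\in L^2_\sigma$, $T>0$, and suitable measure-valued solutions indexed by $\alpha\in[0,1]$ with data $(v_0,d_0)$, such that the following holds. Their expectations are smooth for $t>0$ and pairwise different on every interval $(0,t)$, and the one with $\alpha=0$ is a weak solution. One can achieve either of the following.
\begin{enumerate}
\item[(a)] $\mm(0,r)\to0$ as $r\to0$, and $\sqrt t\,|U|+t|\nabla U|\le C\log|\log t|/|\log t|$.
\item[(b)] $v_0\in L^p$ for all $p<3$, $U\in L^\infty(0,T;L^{3,\infty})$, and $\sqrt t\,|U|+t|\nabla U|\le C$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:data}
Let $p\ge2$. Suitable measure-valued solutions are unique for a short time for all data with $U_0\in L^p$ if and only if $p\ge3$. Among data with $\mm(0,r)\to0$, this holds if and only if $p>2$.
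\end{corollary}

\begin{remark}[Scope]
By~\cite[Theorem~3.8]{L1}, the expectations in Theorem~\ref{thm:ex} are dissipative solutions, so the negative statements apply to that concept too. In example (a), the bound on $\nabla v$ misses the condition $L^1(L^\infty)$ of~\cite{L1} only by logarithmic factors. The examples use the defect measure, and they say nothing about uniqueness among weak solutions. The positive statements are proved for $c_0$-solutions, not for all dissipative solutions. Theorem~\ref{thm:main} characterizes classes of solutions; we do not give a necessary and sufficient condition for an individual solution.
\end{remark}

\section{Relative energy inequality}\label{sec:rel}
\subsection{The expectation of a measure-valued solution}
\begin{proof}[Proof of Proposition~\ref{prop:exp}]
We start from an estimate of the kind used in~\cite[Proposition~5.1]{L2}. Let $u\in H^2\cap H^1_0$ and $X=\nabla u^Tu$. Since $\mathsf N(\nabla u)=\di(\nabla u\,u-u\,\di u)$, we have $\int\mathsf N(\nabla u)=0$ and
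\[
\int|u|^2\mathsf N(\nabla u)=-2\int X\cdot(X+\curl u\times u-u\,\di u)\le\frac12\int|u|^2\big(|\curl u|^2+(\di u)^2\big).
\]
Take $u=d_n-\hat d_j$. Here $d_n$ generates $\nu_t$, and the fields $\hat d_j\in C^1\cap H^2$ have trace $d_1$, are uniformly bounded, and tend to $d(t)$ in $H^1$. We obtain $\int(1+|d_n|^2)|\nabla u|^2\le C\int F(d_n,\nabla u)$. Let $n\to\infty$ and then $j\to\infty$. As $F$ is quadratic in $S$ and $\nu^o$ has barycenter $\nabla d$,
\[
\delta(t):=\int_\Omega\int|S-\nabla d|^2\,\mathrm d\nu^o\,\mathrm dx+m_t(\overline\Omega)\le C\Big(\av{\nu_t,F}-\int_\Omega F(d,\nabla d)\Big).
\]
So \eqref{mven} gives $c\delta+\frac12\mu_t(\overline\Omega)\le D$ almost everywhere. This proves the last assertion. The bounds on the time derivatives give weak continuity, and then $D\ge0$ for all $t$ by lower semicontinuity.

The averaged integrands in the momentum equation and in \eqref{torque} are quadratic in $S$, with coefficients of size $1+|\xi|^2$. Their averages therefore differ from their values at $(d,\nabla d)$ by measures of mass at most $C\delta$. This gives the first inequality in \eqref{c0} for smooth compactly supported $\varphi$. For general $\varphi$, move the support into $\Omega$ by the Piola transform of a diffeomorphism close to the identity, and mollify. The gradients stay bounded and converge in measure.

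In the same way, the error in \eqref{torque} is at most $CD\|\psi\|_\infty$. By approximation this bound extends to $\psi\in H^1_0\cap L^\infty$. The choice $\psi=d\times\zeta$, for which $\psi\times d=(I-d\otimes d)\zeta$, gives the second inequality.
\end{proof}

\subsection{The relative energy identity}
\begin{proof}[Proof of Theorem~\ref{thm:rel}]
Let $\varphi\in L^1(W^{1,\infty})\cap L^2(\V)\cap H^1(\V^*)$. Mollify \eqref{c0} in time, insert $\varphi(t)$, and remove the mollification. This shows that $(v,\varphi)$ is absolutely continuous and that
\[
\Lambda(\varphi):=\frac{\mathrm d}{\mathrm dt}(v,\varphi)-\langle\partial_t\varphi,v\rangle+(\sigma,\nabla\varphi)-\langle g,\varphi\rangle
\]
satisfies $|\Lambda(\varphi)|\le c_0D\|\nabla\varphi\|_\infty$. Write $T(d)-T(\dd)=T_1+T_2$, where $T_1$ is the linearization at $\dd$ in the direction $e$. We introduce two linear functionals,
\[
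\mathcal S(\varphi)=\Lambda(\varphi)+(w\otimes w+T_2,\nabla\varphi),\qquad \mathcal R(\zeta)=(h,\zeta)-\F''(\dd)(\zeta,e).
\]
Taylor's formula and \eqref{c0} give
\begin{align}
|\mathcal S(\varphi)|&\le C\|\nabla\varphi\|_\infty\big(Y^2+\||\nabla\dd|e\|^2\big),\label{S}\\
|\mathcal R(\zeta)|&\le C\|\zeta\|_\infty\big(Y^2+\||\nabla\dd|e\|^2\big)+C\int|\nabla\zeta||e|\big(|\nabla e|+|\nabla\dd||e|\big).\label{R}
\end{align}

We have $H=[E+D]-[(v,\vv)-\frac12\|\vv\|^2]-[\F(\dd)+(\tq,e)]$. The derivatives of the three brackets are
\begin{gather*}
-(A\nabla v,\nabla v)-\|q\|^2+\langle g,v\rangle,\\
\langle\mathcal A_1,w\rangle-(\tilde\sigma,\nabla w)-(\sigma,\nabla\vv)+\langle g,v\rangle+\Lambda(\vv),\\
(\tq,\partial_td)+(h,\partial_t\dd)-\mathcal R(\partial_t\dd).
\end{gather*}
The product rule in the last line follows by mollification in time, since $\tq\in W^{1,1}(H^{-1})\cap L^2(L^3)$ and $\partial_td\in L^2(L^{3/2})$. Insert the equations for $\partial_td$ and $\partial_t\dd$, and collect terms in $H'$.
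\begin{itemize}
\item The terms with $A$ give $-(A\nabla w,\nabla w)-((A-\tilde A)\nabla\vv,\nabla w)$.
\item The products of $q$ and $\tq$ give $-\|h\|^2$.
\item The terms with $B$ give $(h,(B-\tilde B)\nabla\vv)-(\tq,(B-\tilde B)\nabla w)$.
\item The convective terms give $-(w\otimes w,\nabla\vv)$.
\item The elastic terms are $-(\tilde T,\nabla w)-(T,\nabla\vv)+(\tq,\nabla d\,v)+(h,\nabla\dd\,\vv)$.
\end{itemize}
By \eqref{inner}, $(\tilde T,\nabla v)=(\tq,\nabla\dd\,v)$. Linearizing \eqref{inner} at $\dd$, first for $e\in C_c^\infty$ and then by density, gives $(T_1,\nabla\vv)=\F''(\dd)(\nabla\dd\,\vv,e)+(\tq,\nabla e\,\vv)$. So the elastic terms equal $(\tq,\nabla e\,w)-(T_2,\nabla\vv)+\mathcal R(\nabla\dd\,\vv)$. Altogether,
\begin{equation}\label{id}
H'+(A\nabla w,\nabla w)+\|h\|^2=\mathcal R(\tilde\zeta)-\mathcal S(\vv)+\mathcal I-\langle\mathcal A_1,w\rangle-(\mathcal A_2,h),
\end{equation}
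where
\[
\mathcal I=(h,(B-\tilde B)\nabla\vv)-(\tq,(B-\tilde B)\nabla w)-((A-\tilde A)\nabla\vv,\nabla w)+(\tq,\nabla e\,w).
\]
Since $(\nabla e\,v,e)=0$, the director equations also give
\begin{equation}\label{e}
\tfrac12\tfrac{\mathrm d}{\mathrm dt}\|e\|^2=\big(B\nabla w+(B-\tilde B)\nabla\vv-h-\nabla\dd\,w-\mathcal A_2,\,e\big).
\end{equation}
For $u\in H^1_0$ we have $\||f|u\|\le C[f](\|\nabla u\|+b\|u\|)$. Hence
\[
|\mathcal I|\le C([\nabla\vv]+[\tq])\W^{1/2}\E^{1/2}+Cb[\tq]\E,\qquad |\mathcal R(\tilde\zeta)|+|\mathcal S(\vv)|\le\K\E.
\]
Add $2c_1b^2$ times \eqref{e} to \eqref{id}, and use $b'\le0$ and Young's inequality.
\end{proof}

\subsection{Comparison solutions that are singular at the initial time}
For a weak solution $(\vv,\dd)$ that is smooth on $\overline\Omega\times(0,T]$, put
\[
a(x,t)=\sum_{j\le1,\ k\le2}t^{j+(k+1)/2}|\partial_t^j\nabla^k\tilde U(x,t)|.
\]

\begin{proposition}\label{prop:kato}
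Let $2<p<\infty$, $\beta>0$ and $c_0\ge0$. There is $\eps>0$ with the following property. If
\[
\limsup_{t\to0}\|a(t)\|_\infty<\eps\qquad\text{and}\qquad \|a(t)\|_p^p\le Ct^{1+\beta},
\]
then every $c_0$-solution with $|d|=1$ and the same data equals $(\vv,\dd)$ and has $D\equiv0$.
\end{proposition}

\begin{proof}
We consider small $t$, for which $a\le\eps\le1$. In Steps 1--3, constants may depend on the two solutions. We have
\[
\sqrt t\,|\tilde U|+t(|\nabla\vv|+|\tq|+|\tilde\zeta|)+t^{3/2}(|\nabla\tq|+|\nabla\tilde\zeta|)\le Ca.
\]
Let $\gamma=\min(\frac14,\beta/p)$ and $Z_t=\{a(\cdot,t)>t^\gamma\}$. Then $\|a1_{Z_t}\|\le Ct^{1/2+\gamma}$. The function
\[
\ell(t)=t^{-1/2}+\|\nabla v\|+\|q\|+\|\nabla\vv\|+\|\tq\|
\]
satisfies $\int_0^t\ell\le C\sqrt t$ and $\int_0^t\ell(\tau)\tau^{\gamma-1/2}\,\mathrm d\tau\le Ct^\gamma$. By \eqref{e}, $\|e\|\le C\sqrt t$. Since $|e|\le2$, it follows that
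\begin{equation}\label{ae}
\|ae\|\le t^\gamma\|e\|+2\|a1_{Z_t}\|\le Ct^{1/2+\gamma}.
\end{equation}
Weak continuity and the energy inequality give $Y(t)\to0$, and so $H(t)\to0$ as $t\to0$. We now bound the right-hand side of \eqref{id}, using only that $Y$ is bounded.

\emph{Step 1: the terms $\mathcal I$ and $\mathcal R$.} Write $(\tq,\nabla e\,w)=-(\nabla\tq\,w,e)$. Then $|\mathcal I|\le Ct^{-1}\ell\|ae\|\le C\ell t^{\gamma-1/2}$.

Split $\tilde\zeta=\zeta_1+\zeta_2$, where $\zeta_1$ is the radial truncation of $\tilde\zeta$ at height $Ct^{\gamma-1}$. Then $\zeta_2$ vanishes outside $Z_t$, and both parts obey the pointwise bounds for $\tilde\zeta$ and $\nabla\tilde\zeta$. By \eqref{R} and \eqref{ae}, $|\mathcal R(\zeta_1)|\le Ct^{\gamma-1}$. For $\zeta_2$ we use the definition of $\mathcal R$ instead:
\[
|\mathcal R(\zeta_2)|\le\|h\|\|\zeta_2\|+C\big(\|\nabla\zeta_2\|+t^{-1/2}\|\zeta_2\|\big)\big(\|\nabla e\|+t^{-1/2}\|e\|\big)\le C\ell t^{\gamma-1/2}.
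\]

\emph{Step 2: the term $\mathcal S$.} The field $f=(1-\tau\Delta)\partial_t\vv(\tau)$ satisfies $|f|\le Ca\tau^{-3/2}$. We split
\[
\partial_t\vv(\tau)=z_1+z_2,\qquad z_2=(1+\tau\mathbb A)^{-1}\mathbb P(f1_{Z_\tau}).
\]
Then $\|z_2\|+\sqrt\tau\|\nabla z_2\|\le C\tau^{\gamma-1}$. For $1<n<\infty$ and $\tau\le1$, the field $z=(1+\tau\mathbb A)^{-1}\mathbb Pf$ satisfies $\|z\|_n+\tau\|z\|_{W^{2,n}}\le C\|f\|_n$, see~\cite{FS}. We apply this to $z_1$ with $n=3/\gamma$. The Gagliardo--Nirenberg inequality then gives $\|\nabla z_1\|_\infty\le C\tau^{\gamma/2-2}$.

Fix $t$, and for $\tau\le t$ let
\[
\varphi_2(\tau)=-\int_\tau^{\sqrt t}z_2,\qquad \varphi_1(\tau)=\vv(\tau)-\varphi_2(\tau)=\vv(\sqrt t)-\int_\tau^{\sqrt t}z_1.
\]
Then
\[
\|\nabla\varphi_1\|_\infty\le C(t^{-1/2}+\tau^{\gamma/2-1}),\qquad\|\varphi_2\|\le Ct^{\gamma/2},\qquad\|\nabla\varphi_2\|\le C\tau^{\gamma-1/2}.
\]
By \eqref{S}, $\int_0^t|\mathcal S(\varphi_1)|\le Ct^{\gamma/2}$. Subtracting the momentum equation of $(\vv,\dd)$ from the definition of $\Lambda$, we get
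\begin{gather*}
\mathcal S(\varphi_2)=\tfrac{\mathrm d}{\mathrm d\tau}(w,\varphi_2)-(w,z_2)+(\sigma_1,\nabla\varphi_2),\\
\sigma_1=A\nabla v-\tilde A\nabla\vv+B^Tq-\tilde B^T\tq-w\otimes\vv-\vv\otimes w-T_1.
\end{gather*}
The terms that are merely integrable have cancelled, and $\|\sigma_1\|\le C\ell$. Hence $|\int_{t_1}^t\mathcal S(\varphi_2)|\le Ct^{\gamma/2}$ for all $t_1\in(0,t)$.

\emph{Step 3: an algebraic rate.} Integrate \eqref{id} from $t_1$ to $t$ and let $t_1\to0$. With \eqref{coer} and \eqref{ae}, this gives $Y^2(t)+\int_0^t\W\le Ct^{\gamma/2}$. By \eqref{e},
\[
\tfrac{\mathrm d}{\mathrm dt}\|e\|\le C\big(\W^{1/2}+t^{-1}\|ae\|+t^{-1/2}\|w\|\big),
\]
so $\|e\|^2\le Ct^{1+\gamma/2}$. With $b^2=\eps/t$ we conclude that $\E(t)\le Ct^{\gamma/2}$.

\emph{Step 4.} For this $b$ we have $\K\le C_*\sqrt\eps/t$, where $C_*$ does not depend on the solutions. Theorem~\ref{thm:rel} gives $\E(t)\le(t/t_1)^{C_*\sqrt\eps}\E(t_1)$. If $C_*\sqrt\eps<\gamma/2$, letting $t_1\to0$ shows that $\E=0$ for small $t$. For later times, Theorem~\ref{thm:rel} applies with bounded $\K$.
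\end{proof}

\section{Local estimates up to the boundary}\label{sec:loc}
In this section $g=-\di R$; any smooth force can be written in this way. Let $\omega(x)=(1+|x|^2)^{-7/4}$ and, for $f\ge0$,
\[
\M_rf(y)=r^{-3}\int_\Omega\omega\Big(\frac{x-y}r\Big)f(x)\,\mathrm dx.
\]
The functions $\M_{2r}f$ and $\M_rf$ are comparable. For $\rho\le r\le2$,
\begin{equation}\label{conv}
\begin{gathered}
c\M_rf\le\M_r\M_\rho f\le C\M_rf,\qquad \M_\rho\M_rf\le C\M_rf,\\
r^{-3}\int_{\partial\Omega}\omega\Big(\frac{x-y}r\Big)\M_\rho f(x)\,\mathrm dS\le\frac C\rho\M_rf(y).
\end{gathered}
\end{equation}
For the upper bounds, note that $|x-y|$ or $|x-x'|$ is at least $|x'-y|/2$, where $x'$ is the inner variable, and that $\omega$ is integrable.

\subsection{Weighted linear estimates}
We work in $\Omega_r=\Omega/r$ with $r\le1$. For $y\in\Omega_r$, let $\omega_y=\omega(\cdot-y)$, and let $\|\cdot\|_{k,y}$ be the $H^k$ norm with weight $\omega_y$. All constants are independent of $r$ and $y$.

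\begin{lemma}\label{lem:helm}
Let $v\in L^2_\sigma(\Omega_r)$ and $\nabla\pi=(I-\mathbb P)(\omega_yv)$. Then
\[
\int_{\Omega_r}\omega_y^{-1}|\nabla^2\pi|^2+\int_{\partial\Omega_r}\omega_y^{-1}|\nabla\pi|^2\le C\|v\|_{0,y}^2.
\]
\end{lemma}

\begin{proof}
Let $\|v\|_{0,y}=1$. A smooth dyadic partition of unity gives $\omega_yv=\sum_{i\ge0}f_i$, with $f_i$ supported where $1+|x-y|\approx2^i$. Since $v$ is solenoidal,
\[
\|f_i\|+2^i\|\di f_i\|\le C2^{-7i/4},\qquad\|f_i\|_1\le C2^{-i/4}.
\]
Let $\nabla\pi_i=(I-\mathbb P)f_i$. The $H^2$ estimate for the Neumann problem and the trace inequality give the scale-invariant bounds
\[
\|\nabla^2\pi_i\|\le C\|\di f_i\|,\qquad\|\nabla\pi_i\|_{L^2(\partial\Omega_r)}^2\le C\|f_i\|\|\di f_i\|.
\]
So the region $|x-y|\le C2^i$ contributes at most $C2^{-i/2}$ to the two weighted norms of $\pi_i$.

Outside this region let $\rho=|x-y|/8$. A harmonic function $u$ with vanishing Neumann data in $B_\rho(x)\cap\Omega_r$ satisfies $|\nabla^ku(x)|\le C\rho^{-1/2-k}\|\nabla u\|_{L^2(B_\rho(x))}$. Apply this on the support of $f_i$ to the potential of $(I-\mathbb P)f$, for any $f$ supported in $B_\rho(x)$. By duality, $\|\nabla\pi_i\|_{L^2(B_\rho(x))}\le C\rho^{-3/2}\|f_i\|_1$. A second application gives $|\nabla^k\pi_i(x)|\le C2^{-i/4}\rho^{-2-k}$ for $k=1,2$. So the outer region also contributes at most $C2^{-i/2}$. Now sum over $i$.
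\end{proof}

Let $\sup_y\|\nabla d_0\|_{1,y}\le1$, and evaluate $A,B,K$ at $d_0$. Put $Le=-\di(K\nabla e)$ and
\[
\mathcal L(v,e)=\big(-\di(A\nabla v+B^TLe),\ Le-B\nabla v\big).
\]
This operator maps $X_1=\V\times(H^2\cap H^1_0)$ to $X_0=\V^*\times L^2$. We use the norms
\begin{gather*}
\|(v,e)\|_{X_1,y}=\|v\|_{1,y}+\|e\|_{2,y},\\
\|(f,f_3)\|_{X_0,y}=\inf\{\|f_1\|_{0,y}+\|f_2\|_{0,y}:\ f=f_1+\di f_2,\ f_1\in L^2_\sigma\}+\|f_3\|_{0,y}.
\end{gather*}
In the rest of this section, $\lambda$ denotes a spectral parameter.

\begin{lemma}\label{lem:res}
There is $\lambda_0$ such that, for $\operatorname{Re}\lambda\ge\lambda_0$, the operator $\lambda+\mathcal L:X_1\to X_0$ is bijective and
\[
|\lambda|\|z\|_{X_0,y}+\|z\|_{X_1,y}\le C\|(\lambda+\mathcal L)z\|_{X_0,y}.
\]
\end{lemma}

\begin{proof}
The operator $L:H^2\cap H^1_0\to L^2$ is an isomorphism. Testing with $(v,Le)$ gives a coercive form on $X_1$, so bijectivity follows from the Lax--Milgram lemma.

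Let $(\lambda+\mathcal L)(v,e)=(f_1+\di f_2,f_3)$ and $\delta=|\lambda|^{-1/2}$. Put $\mathsf f=\sum\|f_i\|_{0,y}$ and
\[
Q^2=|\lambda|\big(\|v\|_{0,y}^2+\|\nabla e\|_{0,y}^2\big)+\|\nabla v\|_{0,y}^2+\|Le\|_{0,y}^2.
\]
We first correct the trace of the field $\nabla\pi$ of Lemma~\ref{lem:helm}. Take a partition of unity $\chi_i$ of $\partial\Omega_r$ at scale $\delta$, subordinate to uniformly Lipschitz boundary patches. Since $\nabla\pi$ is tangential, $\di(\chi_i\nabla\pi)$ has mean zero on each patch. Let $\mathcal B_i$ be the Bogovski\u\i{} operator of the patch, a right inverse of the divergence that is bounded from $L^2$ to $H^1_0$ (see~\cite[Chapter~III]{Ga}). The field
\[
\psi=\sum_i\big(\chi_i\nabla\pi-\mathcal B_i\di(\chi_i\nabla\pi)\big)
\]
is solenoidal and has the same trace as $\nabla\pi$. In a boundary layer of width $C\delta$, the $L^2$ norm of $\nabla\pi$ is bounded by $C\delta^{1/2}$ times that of its trace plus $C\delta$ times that of $\nabla^2\pi$. These estimates are local, so Lemma~\ref{lem:helm} gives
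\[
\delta^{-1}\|\omega_y^{-1/2}\psi\|+\|\omega_y^{-1/2}\nabla\psi\|\le C\delta^{-1/2}\|v\|_{0,y}.
\]

Test the first equation with $\omega_yv-\nabla\pi+\psi\in\V$ and the second with $\omega_yLe$. The fields $v$ and $f_1$ are orthogonal to $\nabla\pi$, and the second equation gives $|\lambda|\|e\|_{0,y}\le C(Q+\mathsf f)$. Adding the results, we find
\[
\lambda\int\omega_y\big(|v|^2+K\nabla e:\nabla\bar e\big)+\int\omega_y\big(A\nabla v:\nabla\bar v+|Le|^2\big)+2i\operatorname{Im}\int\omega_yLe\cdot B\nabla\bar v=O(\delta^{1/2}Q^2+\mathsf fQ).
\]
The real part bounds the second integral, and hence the third. The identity then bounds the first term. Thus $Q\le C\mathsf f$ for large $\lambda_0$. The local $H^2$ estimate for $L$ gives the bound in $X_1$, and the equation gives the bound in $X_0$.
\end{proof}

\subsection{Strong solutions}
For functions on $(0,\tau]$ with values in $X$, let
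\[
\|z\|_{\mathbb Y(X)}=\sup_t\|z(t)\|_X+\sup_{t_1<t}\Big(\frac{t_1}{t-t_1}\Big)^{1/2}\|z(t)-z(t_1)\|_X.
\]
We use maximal regularity in this space~\cite[Section~4.3]{Lu}. If $\mathcal L$ satisfies the estimate of Lemma~\ref{lem:res}, then the solution $z=\mathcal Jf$ of $z'+\mathcal Lz=f$, $z(0)=0$, satisfies
\[
\|z'\|_{\mathbb Y(X_0)}+\|z\|_{\mathbb Y(X_1)}\le C\|f\|_{\mathbb Y(X_0)},
\]
where $C$ depends only on $\tau$, the constants in the lemma, and the norm of $\mathcal L$.

A solution of \eqref{sys} with data in $\V\times H^2$ is \emph{strong} if $z=(v-v_0,d-d_0)\in\mathbb Y(X_1)$ and $z'\in\mathbb Y(X_0)$. By interpolation, $U$ is then continuous in $L^2$, and $d$ is continuous up to $t=0$.

\begin{lemma}\label{lem:step}
Given constants $c_{jk}$, there are $\eps_1>0$ and $C_{jk}$ with the following property. Let $\eta:\Omega_r\to(0,\eps_1]$, and assume
\[
\|U_0\|_{1,y}\le\eta(y),\qquad\|\partial_t^jR(t)\|_{k,y}\le c_{jk}\eta(y)\quad\text{for }t\in[0,4].
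\]
Then \eqref{sys}, with the rescaled boundary data, has a strong solution on $\Omega_r\times[0,2]$. It is smooth for $t>0$, and
\[
|\partial_t^j\nabla^kU(y,t)|\le C_{jk}(\eta(y)+r)\qquad\text{for }t\in[1,2].
\]
\end{lemma}

\begin{proof}
Write \eqref{sys} as $z'+\mathcal Lz=\mathcal G(z)+(g,0)$, and let $\|z\|_*=\sup_y\|z\|_{X_1,y}$. The map $\mathcal G:X_1\to X_0$ is smooth. For $u=(u_1,u_2)$, the terms of $\mathcal G'(z)u$ (inside the divergence, in the first component) are bounded by
\[
C|d-d_0|(|\nabla u_1|+|\nabla^2u_2|)+C(|\nabla U|+|U|^2)|u_2|+C(|U|+|U_0|)(|u_1|+|\nabla u_2|).
\]
On unit balls we have $H^2\subset L^\infty$ and $H^1\subset L^4$. Therefore, for $\|z\|_*\le1$,
\begin{gather*}
\|\mathcal G(0)\|_{X_0,y}\le C\eta(y),\qquad\|\mathcal G'(z)u\|_{X_0,y}\le C(\eps_1+\|z\|_*)\|u\|_{X_1,y},\\
\|\mathcal G^{(n)}(z)(u^1,\dots,u^n)\|_{X_0,y}\le C_n\|u^1\|_{X_1,y}\|u^2\|_*\cdots\|u^n\|_*.
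\end{gather*}
For $\vartheta$ near $1$, consider on $[0,3]$ the map
\[
z\mapsto\mathcal J\big(\vartheta\mathcal G(z)+(1-\vartheta)\mathcal Lz+\vartheta(g(\vartheta\,\cdot),0)\big).
\]
If $\eps_1$ and $|\vartheta-1|$ are small, it maps a fixed small ball of the norm $\sup_y\|\cdot\|_{\mathbb Y(X_1),y}$ into itself. It is a contraction there for each of the norms $\|\cdot\|_{\mathbb Y(X_1),y}$. The fixed point $z_\vartheta$ depends smoothly on $\vartheta$. Differentiating the fixed point equation gives, by induction, $\|\partial_\vartheta^jz_\vartheta\|_{\mathbb Y(X_1),y}\le C_j\eta(y)$. By uniqueness, $z_\vartheta(t)=z_1(\vartheta t)$ for $t\le5/2$. Hence
\[
\|t^j\partial_t^jz_1(t)\|_{X_1,y}\le C_j\eta(y).
\]

Eliminating $q$ turns \eqref{sys} into a Stokes system for $v$ and an elliptic system for $d$:
\begin{align*}
-\di\big((A+B^TB)\nabla v\big)+\nabla P&=-\partial_tv-\di\big(B^T(\partial_td+\nabla d\,v)+v\otimes v+T+R\big),\\
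-\di(K\nabla d)&=B\nabla v-\partial_td-\nabla d\,v-\Phi_\xi(d,\nabla d).
\end{align*}
The coefficients, now evaluated at $d$, are positive definite and bounded in $H^2$ on unit balls. We use the local $W^{k,n}$ estimates up to the boundary for such systems~\cite{ADN,GM,DK}, on shrinking balls around $y$. Apply them to the $j$-th time derivative of the first system and then of the second, by induction on $j$. Since $H^1\subset L^6$, a first pass bounds all $\partial_t^jU$ in $W^{1,3}$. A second pass bounds them in $H^2$. Further passes give every $H^k$, because $H^k$ is an algebra for $k\ge2$.

Each term on the right contains a factor $U$, $R$, or a derivative of $v$ or $d$. The derivatives of the boundary data are $O(r)$. So all these bounds are linear in $\eta(y)+r$.
\end{proof}

We return to $\Omega$ and put $N(t)=\sup_x(\sqrt t\,|U|+t|\nabla U|)$. Let the data be in $\V\times H^2$, and let $R$ be smooth up to $t=0$. After rescaling with a small $r$, Lemma~\ref{lem:step} applies with $\eta=Cr^{1/2}$. Moreover, any strong solution then has norm $O(r^{1/2})$ in the contraction argument; here one uses $H^1\subset L^6$ and the fact that $d$ is Lipschitz in time with values in $L^2$.

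It follows that there is a unique maximal strong solution. It is smooth for $t>0$, satisfies the energy equality, and has $N(t)\le Ct^{1/4}$ near $t=0$. It can be continued as long as $N$ is bounded.

\subsection{A pointwise bound in terms of the data}
Let $f_0\in L^1$ satisfy $f_0\ge1+|U_0|^2$, and put $\theta(y,t)=(t\M_{\sqrt t}f_0(y))^{1/2}$. Note that $\theta\ge c\sqrt t$. We use the hypotheses
\begin{gather}
N(t)\le M,\qquad\theta(\cdot,t)\le M\qquad\text{for }t\le\tau,\label{H1}\\
t^{1+j+k/2}|\partial_t^j\nabla^kR|\le c_{jk}\theta\quad\text{for }t\le2\tau,\qquad\int_0^{2\tau}|R|^2\,\mathrm dt\le c_{00}f_0.\label{H2}
\end{gather}
Every smooth $R$ satisfies \eqref{H2}.

\begin{proposition}\label{prop:point}
Given $M$ and $c_{jk}$, there are $\kappa\in(0,1)$ and constants $C$, $C_{jk}$ with the following property. Let $(v,d)$ be a smooth solution on $\overline\Omega\times(0,\tau]$, with $\tau\le\kappa$ and $U\in C([0,\tau];L^2)$, and assume \eqref{H1} and \eqref{H2}. Then
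\begin{equation}\label{point}
t^{j+(k+1)/2}|\partial_t^j\nabla^kU|\le C_{jk}\theta,\qquad t(|\sigma|+|\partial_td|)\le C\theta.
\end{equation}
Moreover, for $r\le1$ and $t\le\min(\tau,\kappa r^2)$, the local energy $\mathsf E=\M_r(\frac12|v|^2+\Phi)(y)$ satisfies
\begin{equation}\label{locen}
\mathsf E(t)\le\mathsf E(0)+C(t/r^2)^{1/4}\M_rf_0(y)+C\int_0^t\M_r|R|^2(y).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: smoothing.} Let $f(t)=f_0+|U(t)|^2+t|\nabla U(t)|^2$. Put $r_1=\kappa_1\sqrt t$, and let $t'\in[t-2r_1^2,t-r_1^2]$. We apply Lemma~\ref{lem:step} at scale $r_1$, starting from time $t'$, with
\[
\eta^2=r_1^2\M_{r_1}\big(|U(t')|^2+t'|\nabla U(t')|^2\big)+r_1^2\M_{\sqrt t}f_0\le C\kappa_1^2M^2.
\]
Its hypotheses hold for small $\kappa_1$, by \eqref{conv} and \eqref{H2}. We obtain
\begin{equation}\label{smooth}
t^{2j+k}|\partial_t^j\nabla^kU(t)|^2\le C_{jk}\M_{\sqrt t}f(t'),\qquad t|\sigma(t)-R(t)|^2\le C\M_{\sqrt t}f(t').
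\end{equation}

\emph{Step 2: local energy.} Fix $y$ and $r\le1$, and let $t\le r^2$. Put
\[
\Theta=\M_rf_0(y),\qquad \mathsf W=\M_r(|\nabla v|^2+|q|^2)(y),\qquad G(t)=\M_rf(t)(y).
\]
Since $|\nabla d|\le M/\sqrt t$, the local $H^2$ estimate for $q=\F'(d)$ on balls of radius $\sqrt t$ gives $G\le C(\Theta+\mathsf E+t\mathsf W)$.

Write $\omega$ for $\omega((\cdot-y)/r)$, so that $|\nabla\omega|\le C\omega/r$. Multiply the momentum equation by $\mathbb P(\omega v)=\omega v-\nabla\pi$, which removes the pressure, and the director equation by $\omega q$. The terms with $B$ cancel. By \eqref{inner} with $\varphi=\omega v$, the elastic transport terms cancel up to a term containing $\nabla\omega$. There remains
\begin{multline*}
\frac{\mathrm d}{\mathrm dt}\int\omega\big(\tfrac12|v|^2+\Phi\big)+\int\omega\big(A\nabla v:\nabla v+|q|^2\big)\le\int\omega R:\nabla v-\int_{\partial\Omega}(\sigma-R)n\cdot\nabla\pi\\
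+C\int\big(r^{-1}\omega|U|+|\nabla^2\pi|\big)\big(|\nabla v|+|q|+|U|^2+|R|\big),
\end{multline*}
where $n$ is the outer normal. Let $t'=(1-\kappa_1^2)t$. By \eqref{smooth} and \eqref{conv},
\[
r^{-3}\int_{\partial\Omega}\omega|\sigma-R|^2\le Ct^{-3/2}G(t').
\]
We now use Lemma~\ref{lem:helm} at scale $r$, the bound $|U|\le M/\sqrt t$, and $r^{-2}\le r^{-1}t^{-1/2}\le r^{-1/2}t^{-3/4}$. This gives
\[
\mathsf E'+c\mathsf W\le C\M_r|R|^2(y)+Cr^{-1/2}t^{-3/4}\mathsf E^{1/2}\big(\mathsf E+G(t')\big)^{1/2}.
\]
Let $J(t)=\sup_{[0,t]}\mathsf E+\int_0^t\mathsf W$. It is finite by the energy equality. Integration and the Cauchy--Schwarz inequality yield
\[
\mathsf E(t)+c\int_0^t\mathsf W\le\mathsf E(0)+C\int_0^t\M_r|R|^2(y)+C(t/r^2)^{1/4}(\Theta+J(t)).
\]
For $t\le\kappa r^2$ with small $\kappa$, this gives $J\le C\Theta$ and \eqref{locen}.

\emph{Step 3.} Choose $r=\sqrt{t/\kappa}$ and average \eqref{smooth} over the admissible $t'$. The average of $G(t')$ is at most $C(\Theta+J)\le C\M_{\sqrt t}f_0(y)$. This proves the first bound in \eqref{point}. The second follows from it and \eqref{H1}.
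\end{proof}

\begin{proposition}\label{prop:exist}
Given $c_{jk}$, there is $\eps_0>0$ with the following property. Let $(v_0^n,d_0^n)\in\V\times H^2$ converge in $L^2\times H^1$ to $(v_0,d_0)$, where $|d_0|=1$. Let $R^n$ be smooth up to $t=0$ and satisfy \eqref{H2} with $\tau=T$ and $f_0^n\ge1+|U_0^n|^2$. Suppose $R^n\to R$ in $L^2(L^2)$ and $f_0^n\to f_0$ in $L^1$. Assume one of the following.
\begin{enumerate}
\item[(a)] $\theta^n\le\eps_0$ for $t\le2T$.
\item[(b)] $|d_0^n|=1$, $T\le\kappa$, and the strong solutions satisfy \eqref{H1} on $(0,T]$ with a fixed $M$.
\end{enumerate}
Then a subsequence of the strong solutions converges to a weak solution on $[0,T]$ with force $-\di R$. It is smooth for $t>0$, has $D\equiv0$ and $U\in C([0,T];L^2)$, and satisfies \eqref{H1} and \eqref{point}.
\end{proposition}

\begin{proof}
In case (a) take $M=1$. For small $\eps_0$, the bound $\theta^n\ge c\sqrt t$ forces $T\le\kappa$. As long as $N\le1$, estimate \eqref{point} gives $N\le C\eps_0\le\frac12$. So \eqref{H1} holds up to time $T$ in both cases.

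By \eqref{point}, a subsequence converges smoothly for $t>0$. The energy equality bounds the time derivatives in negative norms, so the limit attains the data weakly. The limit also satisfies the energy inequality from $t=0$. Hence it attains the data strongly, and $D\equiv0$.

In case (b), continuity and \eqref{length} give $|d^n|=1$. In case (a), integrate the bound for $\partial_td$ in \eqref{point} and use \eqref{conv}. This gives $\M_{\sqrt t}|d(t)-d_0|^2\le C\eps_0^2$. Together with $\sqrt t|\nabla d|\le C\eps_0$, it shows $||d|-1|\le C\eps_0$. The $L^2$ estimate for \eqref{length} then gives $|d|=1$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}
\subsection{Uniqueness}
\begin{proposition}\label{prop:local}
Let $2<p<\infty$ and $c_0\ge0$. There is $\eps>0$ with the following property. If $|d_0|=1$, $U_0\in L^p$ and $r^2+\mm(0,2r)\le\eps$, then there is a weak solution on $[0,2r^2]$ that is smooth for $t>0$ and satisfies \eqref{point} with $f_0=1+|U_0|^2$. Every $c_0$-solution with $|d|=1$ and the same data coincides with it and has $D\equiv0$.
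\end{proposition}

\begin{proof}
Covering $\Omega$ by balls of radius $\sqrt t$ gives $\theta^2\le C(t+\mm(0,\sqrt t))\le C\eps$ for $t\le4r^2$. For $\rho\to0$, we regularize the data by
\[
v_0^\rho=(1+\lambda_0^{-1}\rho^2\mathbb A)^{-1}v_0,\qquad d_0^\rho-\lambda_0^{-1}\rho^2\Delta d_0^\rho=d_0,\quad d_0^\rho|_{\partial\Omega}=d_1.
\]
These data converge in $L^2\times H^1$. At scale $\rho$, apply Lemma~\ref{lem:res} with $A=K=I$ and $B=0$ to $v_0^\rho$. Test the second equation with $\omega_y(d_0^\rho-d_0)$ and use the local $H^2$ estimate. For large $\lambda_0$ we obtain
\[
\M_\rho\big(|U_0^\rho|^2+\rho^2|\nabla U_0^\rho|^2\big)\le C\M_\rho f_0.
\]
Thus $\theta^\rho\le C\sqrt\eps$ for $f_0^\rho=1+|U_0^\rho|^2$. For $\sqrt t\ge\rho$ this follows from \eqref{conv}, and for $\sqrt t<\rho$ from $H^1\subset L^6$ on balls of radius $\rho$.

Proposition~\ref{prop:exist}(a) now gives the solution. By \eqref{point} and Young's convolution inequality,
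\[
\|a(t)\|_\infty\le C\sqrt\eps,\qquad\|a(t)\|_p\le C\sqrt t\,(1+\|U_0\|_p).
\]
So Proposition~\ref{prop:kato} applies with $\beta=p/2-1$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:main}]
By Proposition~\ref{prop:exp}, it is enough to compare the given weak solution $(\vv,\dd)$ with a $c_0$-solution $(v,d)$.

(i) Lowering $s$ or $p$ if necessary, we may assume that both are finite. Let $\eps>0$ be small, and let $t\in(0,T]$. For small $r$ with $r^2\le t/4$, Chebyshev's inequality provides a time $t_1\in(t-2r^2,t-r^2)$ from which the energy inequality holds and at which
\[
r^2+\mm(t_1,2r)\le\eps,\qquad\|\tilde U(t_1)\|_p\le Cr^{-2/s}.
\]
By Proposition~\ref{prop:local}, started at $t_1$, the solution $(\vv,\dd)$ is smooth near time $t$.

For small $t$ we may take $r^2=t/4$. Then \eqref{point} gives $\|a(t)\|_\infty\le C\sqrt\eps$ and $\|a(t)\|_p^p\le Ct^{p(1/2-1/s)}$. The exponent exceeds $1$ precisely when $2/s+2/p<1$. Since $\eps$ is arbitrary, Proposition~\ref{prop:kato} applies.

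(ii) Let $p>3$ and $2/s+3/p\le1$. H\"older's inequality gives
\begin{equation}\label{holder}
r^{-2}\int_{t-r^2}^t\mm(\tau,r)\,\mathrm d\tau\le Cr^{2-6/p-4/s}\|\tilde U\|_{L^s(t-r^2,t;L^p)}^2,
\end{equation}
and the right-hand side tends to zero uniformly in $t$. Unless $(s,p)=(2,\infty)$, we also have $2/s+2/p<1$, so (i) applies.

It remains to treat $\tilde U\in L^\infty(L^3)$. By weak continuity, $\tilde U(t)\in L^3$ for every $t$, and so $\mm(t,r)\to0$ as $r\to0$. Let $t_*$ be the supremum of all $t$ such that, on $[0,t]$, the two solutions agree, $D=0$, and $d(\tau)\in H^2$ for almost every $\tau$. By Proposition~\ref{prop:local}, $t_*>0$. The solutions agree at $t_*$, and we claim that $D(t_*)=0$.

On $(0,t_*)$, identity \eqref{inner} and the $L^3$ bound give $\partial_tv\in L^2(\V^*)$ and $\partial_td\in L^2(L^2)$. Hence
\[
\|v(t)-v(t_*)\|_{\V^*}+\|d(t)-d(t_*)\|\le C(t_*-t)^{1/2}.
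\]
Choose $t_n\uparrow t_*$ with $(t_*-t_n)(\|\nabla v(t_n)\|^2+\|q(t_n)\|^2)\to0$. Then
\[
(v(t_n),v(t_n)-v(t_*))\to0,\qquad\F'(d(t_n))(d(t_n)-d(t_*))\to0.
\]
In the second expression, the term with $\Phi_\xi$ is at most $C\|\nabla d(t_n)\|_3^2\|d(t_n)-d(t_*)\|_3$, which tends to zero. By weak convergence it follows that $E(t_n)\to E(t_*)$, which proves the claim. If $t_*<T$, both solutions can be restarted at $t_*$, and Proposition~\ref{prop:local} contradicts the definition of $t_*$.
\end{proof}

\subsection{Non-uniqueness without concentration}
Both examples rest on the following observation.

\begin{lemma}\label{lem:real}
Let $R\in L^2(L^2)$ be symmetric and trace free. Let $(v,d)$ be a weak solution with force $-\di R$ that is smooth for $t>0$, satisfies the energy equality, and has $|U|\le Ct^{-1/2}$. If
\begin{equation}\label{budget}
\tfrac34\|R(t)\|_1\le-\int_0^t(R,\nabla v)\qquad\text{for all }t,
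\end{equation}
then $(v,d)$ is the expectation of a suitable measure-valued solution with $g=0$.
\end{lemma}

\begin{proof}
The matrix $\mathfrak R=R+|R|I$ is positive semidefinite, and it acts on solenoidal test fields like $R$. Take $\nu^o=\delta_{\nabla d}$, $m_t=0$, $\mu_t=\frac32|R|\,\mathrm dx$ and $\nu^\mu=\delta_\Gamma$, where
\[
\Gamma_{ijk}=\delta_{i1}\big((\mathfrak R/\tr\mathfrak R)^{1/2}\big)_{jk}.
\]
This defect measure has stress $\mathfrak R$, and \eqref{mven} is exactly \eqref{budget}. The required time regularity follows from $\||U|^2\|_{3/2}\le Ct^{-1/3}$.
\end{proof}

Fix a nonzero $\chi\in C_c^\infty(\frac12,1)$ with $0\le\chi\le1$. In both examples $v_0=\sum_{k\ge k_0}\phi_k$, where the $\phi_k$ are smooth solenoidal fields with disjoint compact supports. On the $k$-th of a sequence of disjoint time intervals, called stage $k$, the stress $R$ is a multiple of $-\alpha(\nabla\phi_k)_\sym$. Stages with larger $k$ come earlier. We use the identity $2((\nabla\phi_k)_\sym,\nabla v)=(\nabla\phi_k,\nabla v)$.

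Since $\di(\nabla\phi_k)_\sym=\frac12\Delta\phi_k$ is not a gradient, different values of $\alpha$ give different solutions on every interval $(0,t)$. The approximating sequences in Proposition~\ref{prop:exist} are the partial sums over $k\le n$ of $v_0$, $R$ and $f_0$.

\begin{proof}[Proof of Theorem~\ref{thm:ex}(a)]
Let $\rho_k=8^{-k}$ and $\eps_k=k^{-1}\log k$. Fix a cube compactly contained in $\Omega$. For $k\ge k_0$, take the centers of the dyadic cubes of side $2^{-k}$ inside it. Discard those within distance $2\rho_j$ of a center of some level $j$ with $k_0\le j<k$.

Centers of level $j$ and $k$ are at least $2^{-k-1}$ apart. So each center of level $j$ removes at most $C(2^k\rho_j)^3$ centers of level $k$. For large $k_0$, the remaining set $\mathcal P_k$ therefore has about $\rho_k^{-1}$ points, and all balls $B_{\rho_k}(z)$ with $z\in\mathcal P_k$ are disjoint.

Take a nonzero solenoidal $\phi\in C_c^\infty(B_1)$ with $|\phi|\le1$. For $\delta\in(0,1)$, put
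\begin{gather*}
\phi_k=\frac{\eps_k}{\rho_k}\sum_{z\in\mathcal P_k}\phi\Big(\frac{x-z}{\rho_k}\Big),\qquad R=-\alpha\sum_k\chi\Big(\frac t{\delta\rho_k^2}\Big)(\nabla\phi_k)_\sym,\\
f_0=1+\sum_k\frac{\eps_k^2}{\rho_k^2}\sum_{z\in\mathcal P_k}1_{B_{\rho_k}(z)}.
\end{gather*}
For $t\le\rho_k^2$ we have $\theta\ge c\eps_k\sqrt t/\rho_k$ on the balls of level $k$. So \eqref{H2} holds with constants independent of $\alpha$, $\delta$ and $k_0$.

Level $k$ contributes at most $C\eps_k^2t/\rho_k^2$ to $\theta^2$. If $t\ge\rho_k^2$, it contributes at most $C\eps_k^2(\rho_k/\sqrt t+t)$, because the centers have spacing $\rho_k^{1/3}$. Summing over the levels, we find $\theta\le C(\sqrt t+\eps_{k_0})$, and
\[
\theta\le C\eps_k\qquad\text{for }\rho_{k+1}\le\sqrt t\le\rho_k.
\]
For large $k_0$ and small $T$, Proposition~\ref{prop:exist}(a) gives forced solutions with the bounds claimed in (a).

It remains to check \eqref{budget}. We have $(\nabla\phi_k,\nabla v_0)=\|\nabla\phi_k\|^2\ge c\eps_k^2\rho_k^{-2}$. For $t\le\rho_k^2$, \eqref{point} and \eqref{conv} give
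\[
\int_{B_{\rho_k}(z)}|\sigma-R|\le Ct^{-1/2}\rho_k^2\,\theta(z,\rho_k^2)\le Ct^{-1/2}\rho_k^2\eps_k.
\]
Test the momentum equation with $\Delta\phi_k$, and use $|\nabla\Delta\phi_k|\le C\eps_k\rho_k^{-4}$. For $t\le\delta\rho_k^2$ this yields
\[
|(\Delta\phi_k,v(t)-v_0)|\le C\sqrt\delta\,\eps_k^2\rho_k^{-2}.
\]
Fix $\delta$ small. Then $(\nabla\phi_k,\nabla v(t))\ge c\eps_k^2\rho_k^{-2}$ during stage $k$. So this stage adds at least $c\alpha\delta\eps_k^2$ to the right-hand side of \eqref{budget}.

During stage $k$, the left-hand side is at most $C\alpha\eps_k$. Since $\sum_{j>k}\eps_j^2\ge c\eps_k\log k$, inequality \eqref{budget} holds in all stages with large $k$. We reduce $T$ so that no other stages occur, and apply Lemma~\ref{lem:real}.
\end{proof}

\subsection{Non-uniqueness in supercritical classes}
Here each scale carries a single vortex, whose energy is proportional to its size. The stored energy must then grow by a fixed factor in each stage, which requires a large Reynolds number. Long straight vortices remain regular in this regime.

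\begin{proof}[Proof of Theorem~\ref{thm:ex}(b)]
\emph{Step 1: an approximate solution.} Fix a nonzero radial function $\psi$ supported in the unit disc of $\R^2$, and a nonzero $\chi_0\in C_c^\infty(-1,1)$; both are smooth. For $M_0,L\ge1$ let
\[
V(t)=M_0e^{\mu_4t\Delta/2}\nabla^\perp\psi,\qquad\vv(x,t)=\chi_0(x_3/L)\,\big(V(x_1,x_2,t),0\big),\qquad\phi=\vv(0).
\]
We have $\|\nabla^kV(t)\|_{L^p(\R^2)}\le C_kM_0(1+t)^{1/p-(3+k)/2}$. Moreover,
\begin{equation}\label{gain}
\|\nabla\phi\|_1\le CM_0L,\qquad(\nabla\phi,\nabla\vv(t))\ge cM_0^2L\quad\text{for }t\le1,
\end{equation}
with $c$ and $C$ independent of $M_0$ and $L$. The second bound follows from Plancherel's theorem. We choose $M_0$ first, then $L$, and finally $k_0$. In Steps 1--4, constants may depend on $M_0$, but not on $L$ unless this is indicated.

Consider the test pair $(\vv,e_3)$ on $\R^3$. Since $\vv_3=0$, the field $B(e_3)\nabla\vv$ is $O(|\partial_3\vv|)$. So is the difference between $A(e_3)\nabla\vv$ and $\frac{\mu_4}2$ times the horizontal gradient of $\vv$. As $V$ is a radial vortex, $(V\cdot\nabla)V=-\nabla\Pi$ with $\|\Pi\|_{L^2}\le C\|V\|_{L^4}^2$. Up to a gradient, the convective term is therefore $\Pi\,\partial_3(\chi_0(x_3/L)^2)\,e_3$.

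With $b=(1+t)^{-3/4}$, these facts give $\K\le C(1+t)^{-3/2}$ and
\[
|\langle\mathcal A_1,w\rangle|+|(\mathcal A_2,h+2c_1b^2e)|\le CL^{-1/2}\big((1+t)^{-1}\W^{1/2}+(1+t)^{-3/2}\E^{1/2}\big).
\]
Let $(v,d)$ be an unforced solution on $\R^3$ such that $(v,d-e_3)$ lies in every $H^k$ for $t>0$ and tends to $(\phi,0)$ in $L^2\times H^1$ as $t\to0$. The proof of Theorem~\ref{thm:rel} applies to it unchanged. As long as it exists, we get
\begin{equation}\label{close}
\|U(t)-(\vv(t),0)\|^2\le C/L.
\end{equation}

\emph{Step 2: the data.} Fix $x_*\in\Omega$. Let $\rho_k=2^{-k}$, $x_k=x_*+e_1/k$ and $\Sigma=\{x_1^2+x_2^2<1,\ |x_3|<L\}$. Put
\begin{gather*}
\phi_k=\frac1{\rho_k}\phi\Big(\frac{x-x_k}{\rho_k}\Big),\qquad R=-\alpha\sum_k\frac1k\chi\Big(\frac t{\rho_k^2}\Big)(\nabla\phi_k)_\sym,\\
f_0=1+C\sum_k\rho_k^{-2}1_{x_k+\rho_k\Sigma}.
\end{gather*}
Then \eqref{H2} holds with constants independent of $L$ and $\alpha$.

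The balls $B_{k^{-2}/4}(x_k)$ are disjoint. If $y$ lies outside the $k$-th ball, the $k$-th summand contributes at most $CL2^{-k}k^7$ to $\M_rf_0(y)$, for all $r\le1$. So for large $k_0$, every $y$ has an index $k=k(y)$ such that
\begin{equation}\label{one}
\theta(y,t)^2\le Ct+Ct\rho_k^{-2}\M_{\sqrt t}1_{x_k+\rho_k\Sigma}(y).
\end{equation}
The last term is at most $C\min(1,t/\rho_k^2)$, uniformly in $L$. For fixed $L$, it tends to zero when $((y-x_k)/\rho_k,t/\rho_k^2)$ leaves every compact subset of $\R^3\times(0,\infty)$. Fix $M$, independent of $L$, with $\theta\le M$ and $\sqrt t|\vv|+t|\nabla\vv|\le M-2$.

\emph{Step 3: blow-up limits.} Consider a sequence of solutions with parameters $\alpha_i\in[0,1]$ and with the sums truncated at $n_i\le\infty$. Assume that they satisfy \eqref{H1} on $(0,\tau_i]$, where $\tau_i\le\kappa$. Let $k_i\le n_i$ tend to infinity, and let $\tau_i/\rho_{k_i}^2\to\tau_*\in(0,\infty]$. Rescale the $i$-th solution at $x_{k_i}$ by the factor $\rho_{k_i}$.

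By \eqref{point} and \eqref{one}, a subsequence converges locally smoothly on $\R^3\times(0,\tau_*)$. The limit is unforced, because of the factor $1/k$ in $R$. With averages now taken over $\R^3$, it satisfies
\[
t^{2j+k}|\partial_t^j\nabla^kU|^2\le C_{jk}\M_{\sqrt t}1_\Sigma,\qquad t(|\sigma|^2+|\partial_td|^2)\le C\M_{\sqrt t}1_\Sigma.
\]
The second bound also holds for the rescaled solutions, up to an error that tends to zero on compact sets. Hence $v(t)\rightharpoonup\phi$ and $d(t)-e_3\to0$ in $L^2$ as $t\to0$.

Estimate \eqref{locen} with $r=\rho_{k_i}$ gives, in the limit,
\[
\M_1\big(\tfrac12|v(t)|^2+\Phi\big)(0)\le\tfrac12\M_1|\phi|^2(0)+C_Lt^{1/4}.
\]
So $U(t)\to(\phi,0)$ in $L^2_{\mathrm{loc}}$. Since $|U|^2\le C_L\omega$ for $t\le1$, the convergence holds in $L^2$. Therefore the limit satisfies \eqref{close}.

\emph{Step 4: a uniform existence time.} We claim that, for large $L$, the strong solutions of the truncated problems satisfy $N\le M$ on an interval $(0,T]$ that is independent of $n$ and $\alpha$.

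Otherwise there are first times $\tau_i\to0$ and points $y_i$ at which $\sqrt t|U|+t|\nabla U|=M$. By \eqref{point}, $\theta(y_i,\tau_i)\ge c$. Let $k_i=k(y_i)\le n_i$. By \eqref{one}, the rescaled points stay in a compact subset of $\R^3\times(0,\infty)$. In particular $k_i\to\infty$, and Step 3 applies with some $\tau_*<\infty$. Moreover $\tau_*\ge c$, with $c$ independent of $L$.

By equicontinuity, the limit attains $\sqrt t|U|+t|\nabla U|=M$ at time $\tau_*$. At the scale $\sqrt{\tau_*}$, the difference $U-(\vv,0)$ is bounded in $C^2$ uniformly in $L$. By \eqref{close}, it is $O(L^{-1/2})$ in $L^2$. For large $L$, interpolation gives $\sqrt t|U|+t|\nabla U|\le M-1$ at time $\tau_*$, a contradiction.

Proposition~\ref{prop:exist}(b) now yields forced solutions with $N\le M$ and $|U(t)|^2\le C\M_{\sqrt t}f_0$. Since $f_0\in L^{3/2,\infty}$, they have the properties listed in (b).

\emph{Step 5: the energy budget.} Apply Step 3 to these solutions, with $n_i=\infty$ and $\tau_*=\infty$. For the limit, \eqref{close} gives $|(\Delta\phi,v-\vv)|\le C(M_0)$. Let $L$ be large. By \eqref{gain}, for all large $k$ and all $\alpha$,
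\[
\rho_k(\nabla\phi_k,\nabla v(t))\ge\tfrac c2M_0^2L\qquad\text{for }\rho_k^2/2\le t\le\rho_k^2.
\]
So every stage with large $k$ adds a nonnegative amount to the right-hand side of \eqref{budget}, and stage $k+1$ adds at least $c\alpha k^{-1}\rho_kM_0^2L$. During stage $k$, the left-hand side is at most $C\alpha k^{-1}\rho_kM_0L$. Here $c$ and $C$ depend on neither $M_0$ nor $L$. Hence \eqref{budget} holds for small $T$ if $M_0$ was chosen large enough, and Lemma~\ref{lem:real} applies.
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{thm:main}, and of Corollary~\ref{cor:data}]
The weak solution in Theorem~\ref{thm:ex}(a) has $U\in L^\infty(L^2)\cap L^2(L^\infty)$. It is non-concentrating by \eqref{holder}. By interpolation, it lies in $L^s(L^p)$ whenever $2/s+2/p\ge1$. This proves necessity in (i), and settles the case $(s,p)=(2,\infty)$ in (ii).

The weak solution in Theorem~\ref{thm:ex}(b) is bounded in $L^p$ for $p<3$, and satisfies $\|U(t)\|_p\le Ct^{-(1-3/p)/2}$ for $p>3$. So it lies in $L^s(L^p)$ whenever $2/s+3/p>1$. This completes the proof of (ii).

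Finally, $U_0\in L^3$ implies $\mm(0,r)\to0$. The corollary therefore follows from Proposition~\ref{prop:local} and the two examples.
\end{proof}

\end{document}
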